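\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\RE}{\textsc{Random-Edge}}
\DeclareMathOperator{\head}{head}

\title{Bounding Random-Edge in Constant Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mc P$ be a simple $d$-polytope with $n$ facets, and call $r=n-d$ its
corank. The \RE{} simplex algorithm walks on $\mc P$ by repeatedly following a
uniformly random improving edge. For $r=2$, it has been known since 2001 that the
worst-case expected number of steps is $\Theta(\log^2 n)$. For every fixed
$r\ge3$, there is a lower bound of $\Omega(\log^r n)$, while the known upper
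bounds are polynomial in $n$.

We close this gap: \RE{} takes $O(\log^r n)$ expected steps for every fixed $r$.
This settles the ``one line and $n$ points'' problem in all dimensions, and the
bound holds for all acyclic unique sink orientations. The hidden constant is
$2^{2^{O(r)}}$. Finally, we construct linear programs which show that a doubly
exponential constant is necessary.
\end{abstract}

\section{Introduction}
Let $\mc P$ be a simple $d$-polytope with $n$ facets whose edges are oriented by
a generic linear objective function. Starting from a given vertex, \RE{} follows
a uniformly random outgoing edge until it reaches the optimum. We study the
expected length of this walk when the \emph{corank} $r=n-d$ is small. For a
linear program in standard form, this is the case of $n$ nonnegative variables
and only $r$ equations.

The Gale transform turns the walk into a process in $\R^r$ known as \emph{one
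line and $n$ points}~\cite{GSTVW}. We are given $n$ points and a vertical line. A
state is a set of $r$ points whose convex hull meets the line. In each step, a
random point below the hyperplane of the current state is swapped in, and the
line determines which point has to leave.

\paragraph{Previous and Related Results.}
G\"artner, Solymosi, Tschirschnitz, Valtr and Welzl~\cite{GSTVW} introduced the
process in 2001 and proved the tight bound $\Theta(\log^2n)$ for $r=2$.
Tschirschnitz~\cite{Tsch} extended the upper bound to Holt--Klee orientations and
gave a lower bound of $\Omega(\log^3n)$ for $r=3$. Milatz~\cite{Mil17} extended
the upper bound for $r=2$ to unique sink orientations. He noted that the problem
is open for each $r\ge3$, even for $r=3$ and a linear objective. He then
constructed, for every fixed $r$, products of simplices with linear objectives on
which $\Omega(\log^rn)$ expected steps are needed, and raised the possibility of
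a matching upper bound~\cite{Mil18}. The upper bounds for $r\ge3$ that we know
from the literature are polynomial. There are $O(n^r)$ vertices, and a general
theorem of G\"artner and Kaibel~\cite{GK} gives $O(n^{r-1/2})$ steps. With
unrestricted corank, \RE{} needs superpolynomially many steps, both on abstract
cubes~\cite{MS} and on linear programs~\cite{FHZ}.

Our starting point is a graph in the work of Afshani, Sheehy and Stein~\cite{ASS} on a
different problem, that of counting the simplices that contain a given point.
They join two such simplices if they differ by a swap, and they identify the
resulting graph with the graph of a polytope of constant corank. They then
combine two facts. First, every simplex has a vertex in every halfspace through
the point, so a halfspace with few points limits the number of simplices. Second,
a small family of simplices can be exhausted by swaps, while a large family is
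found by a random sample. We analyze the directed
walk on this graph, where an analogue of the first fact also holds.

\paragraph{Our Results.}
In Sections~\ref{sec:steps} and~\ref{sec:hit}, we prove that \RE{} takes at most
\[ 2^{2^{O(r)}}\log^r n \]
expected steps on every simple polytope with $n$ facets and corank $r$
(Theorem~\ref{thm:main}). By~\cite{Mil18}, this is tight for every fixed $r$. The
bound holds for all acyclic unique sink orientations, and it is $n^{o(1)}$ as
long as $r$ is at most a small constant times $\log\log n$. We also show that for
fixed $r$, the walk can be carried out with $O(n)$ expected tests for an
improving edge. For $r=2$, this is a result of~\cite{GSTVW}.

In Section~\ref{sec:lower}, we construct linear programs of corank $r$ with
$n\le2^{2^{O(r)}}$ facets on which \RE{} takes $2^{2^{\Omega(r)}}$ expected steps
(Theorem~\ref{thm:lower}). Thus the best constant in front of $\log^rn$, valid
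for all $n$, is $2^{2^{\Theta(r)}}$. In particular, no bound of the form
$(\log n)^{r^{O(1)}}$ holds.

\paragraph{Technical Difficulties.}
The proofs for $r=2$~\cite{GSTVW,Tsch,Mil17} divide the walk into $O(\log n)$
phases, and each phase into excursions of smaller rank. We keep this outline. To
end a phase, those proofs exhibit a short sequence of lucky pivots, using the
fact that the polytope is a product of two simplices. For $r\ge3$ there is no
such structure, and a long excursion may undo one lucky pivot before the next one
occurs.

We do not look for lucky pivots. Instead, we run the walk in continuous time,
where excursions through vertices of large outdegree are brief. By induction on
$r$, no point stays in the state for long. Hence the state lies in a sparse
random sample, and any particular state is unlikely to be visited. There are few
vertices of small outdegree and the walk keeps returning to them, so it must skip
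a constant fraction of them each time. Measuring progress by skipped vertices is
an idea used in~\cite{GK,HPZ}.

\section{Structural Lemmas and Preliminaries}\label{sec:struct}
We first isolate the two properties of the walk that the upper bound needs.

\subsection{Notation}
Logarithms are binary. A \emph{swap system of rank $r$} on a set $P$ of $n$
elements consists of the following. There is a family of subsets of $P$ of size
at most $r$, called \emph{bases}, with a linear order $\prec$. Each basis $B$ has
a set $V(B)\subseteq P\setminus B$ of \emph{violators}. For each $p\in V(B)$
there is a successor $B*p$, which is a basis or the halting symbol $\bot$. We
require:
\begin{itemize}
\item[(S1)] If $B*p\ne\bot$, then $B*p\subseteq B\cup\{p\}$ and $B*p\succ B$.
\item[(S2)] If $C\succ B$, then $C\cap V(B)\ne\emptyset$.
\end{itemize}
The \emph{degree} of $B$ is $\deg B=|V(B)|$, and $\deg\bot=0$. The \emph{walk}
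moves from $B$ to $B*p$ for a uniformly random $p\in V(B)$, until the degree is
zero.

The \emph{link} of a set $F\subseteq P$ has a basis $B\setminus F$ for each basis
$B\supseteq F$. The order, violators and successors are inherited, except that a
successor not containing $F$ is replaced by $\bot$. This is a swap system of rank
$r-|F|$. Its walk agrees with the original walk until an element of $F$ leaves.

\subsection{Polytopes as Swap Systems}
An orientation of the graph of a polytope is an \emph{acyclic unique sink
orientation} if it is acyclic and every nonempty face has exactly one sink.
Generic linear objectives induce such orientations.

\begin{lemma}\label{lem:poly}
\RE{} on an acyclic unique sink orientation of a simple polytope with $n$ facets
and corank $r$ is the walk of a swap system of rank $r$ on $n$ elements.
\end{lemma}
\begin{proof}
Let $P$ be the set of facets. Identify each vertex with the set $B$ of the $r$
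facets that do not contain it. For each $p\notin B$, exactly one edge at $B$
leaves the facet $p$, and its other endpoint is a subset of $B\cup\{p\}$. If this
edge is outgoing, put $p$ in $V(B)$ and call the other endpoint $B*p$. With a
topological order as $\prec$, (S1) holds.

Suppose $C\cap V(B)=\emptyset$. Then both $B$ and $C$ lie in the face obtained by
intersecting the facets in $V(B)$. The vertex $B$ has no outgoing edge in this
face, so it is the unique sink of the face. By acyclicity there is a directed
path from $C$ to $B$, and so $C\preceq B$. This proves (S2).
\end{proof}

For one line and $n$ points, (S2) is the halfspace observation mentioned in the
introduction: a simplex that meets the line below a hyperplane has a vertex below
that hyperplane.

\subsection{Counting the Bases of Small Degree}
The next lemma iterates a counting step like that in the upper bound
of~\cite[Lemma~2.2]{ASS}. Sharper estimates are known~\cite{Cla,Fra}, but this
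one is enough.

\begin{lemma}\label{lem:count}
For integers $K\ge1$ and $m\ge0$, at most $K^m$ bases have size at most $m$ and
degree less than $K$.
\end{lemma}
\begin{proof}
This is clear for $m=0$. For $m\ge1$, let $Z$ be the first such basis. By (S2),
each of the others contains some $p\in V(Z)$. By induction, applied to the link
of $p$, at most $K^{m-1}$ of them contain a given $p$. The total is at most
$1+(K-1)K^{m-1}\le K^m$.
\end{proof}

\subsection{The Walk in Continuous Time}
Give every $p\in P$ a \emph{bell} that rings according to an independent Poisson
process of rate $1$. If $p$ rings while the state is $B$ and $p\in V(B)$, the
state becomes $B*p$. Other rings have no effect. We write $X_t$ for the state at
time $t$, taken to be right-continuous. The sequence of states is distributed as
the walk. By (S1), an element can enter the basis only when it rings. Define
\[ \tau_k=\min\{t\ge0:\deg X_t<k\}. \]
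The walk ends at time $\tau_1$, and $\tau_k=0$ for $k>n$.

\section{Bounding the Number of Steps}\label{sec:steps}
Our main tool says that small degrees are reached quickly, in a time that does
not depend on $n$. We prove it in Section~\ref{sec:hit}.

\begin{lemma}\label{lem:hit}
There are integers $1=w_0\le w_1\le\cdots$ with $w_r\le2^{2^{O(r)}}$ such that the
following holds. For every swap system of rank $r$, every starting basis, and
every $k\in\{1,2,4,\dots\}$, we have $\E[\tau_k]\le w_r/k$.
\end{lemma}

\begin{theorem}\label{thm:main}
The walk of a swap system of rank $r$ on $n$ elements takes at most
$c_r(1+\log n)^r$ expected steps, where $c_r\le2^{2^{O(r)}}$. In particular, this
bound holds for \RE{} on every acyclic unique sink orientation of a simple
polytope with $n$ facets and corank $r$, from every starting vertex.
\end{theorem}
\begin{proof}
Put $c_r=3^rw_1\cdots w_r$ and $T_r=c_r(1+\log n)^r$. We use induction on $r$. In
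rank $0$ there is at most one basis, and hence at most $T_0=1$ step.

Let $r\ge1$. For a power of two $k\le n$, let \emph{phase $k$} be the time
interval $(\tau_{2k},\tau_k]$. There are at most $1+\log n$ phases, and they
contain all steps. Condition on the history up to $\tau_{2k}$ and let
$Z=X_{\tau_{2k}}$. The phase is empty unless $k\le\deg Z<2k$. In that case, the
bells of $V(Z)$ ring at a total rate below $2k$. By optional stopping and
Lemma~\ref{lem:hit}, they ring at most $2k\cdot w_r/k=2w_r$ times during the
phase in expectation.

Every step of the phase except the first starts from a basis $C\succ Z$. By (S2),
$C$ contains some $p\in V(Z)$. Since $p\notin Z$, it entered during the phase,
and we charge the step to its latest entry. The steps charged to one entry of $p$
are steps of the walk in the link of $p$ that starts with this entry. By
induction and the strong Markov property, their expected number, given the
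history up to the entry, is at most $T_{r-1}$. So the phase has at most
$1+2w_rT_{r-1}\le3w_rT_{r-1}$ expected steps. Summing over the phases gives
$T_r$.
\end{proof}

Lemma~\ref{lem:hit} also bounds the work needed to find the pivots.

\begin{proposition}
Suppose the walk is carried out by drawing elements of $P$ uniformly and
independently, and swapping whenever the element drawn is a violator. Then it
reaches its final state after at most $w_rn$ expected draws.
\end{proposition}
\begin{proof}
The draws are distributed as the successive rings, which have total rate $n$. The
expected number of rings up to time $\tau_1$ is $n\,\E[\tau_1]\le w_rn$.
\end{proof}

To detect termination, one can test all elements after every $n$ draws. For fixed
$r$, the expected number of tests is still $O(n)$.

\section{Proof of Lemma~\ref{lem:hit}}\label{sec:hit}
We use induction on $r$. In rank $0$, a basis of degree at least $k$ is replaced
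by $\bot$ at rate at least $k$, so $w_0=1$ works. Let $r\ge1$. It suffices to
show
\begin{equation}\label{eq:phase}
\E[\tau_k]\le \frac{w_r}{2k}\qquad\text{for a starting basis $Z$ with }
k\le\deg Z<2k.
\end{equation}
Indeed, for an arbitrary start, $\tau_k$ is the sum of $\tau_K-\tau_{2K}$ over
$K=k,2k,4k,\dots$, and (\ref{eq:phase}) bounds the expectation of each term by
$w_r/(2K)$.

Fix $k$ and $Z$ as in (\ref{eq:phase}). Set
\[
\ell=2\bigl(r+15+2\lceil\log w_{r-1}\rceil\bigr),\qquad
u_j=2\ell w_{r-j}+1\quad(1\le j\le r),\qquad u=u_1 .
\]
Then $u_j\le u\le3\ell w_{r-1}$. Since $2^{\ell/2}\ge\ell^2$ and
$2^{\ell/2}\ge2^{r+15}w_{r-1}^2$, we have $2^\ell\ge2^{r+11}u^2$. Let $L$ be the
power of two with $16u\le L<32u$. A \emph{scale} is a power of two $K$ with
$k\le K\le Lk$.

The first step from $Z$ takes expected time at most $1/k$. We divide the time
after it into \emph{blocks} of length $3u/k$. Consider a block that starts before
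$\tau_k$, at a basis $B\succ Z$. We condition on the past and shift time so that
the block is $[0,3u/k]$.

\paragraph{Two unlikely events.}
Let $\mc E_1$ be the event that for some scale $K$, some multiple $s$ of $1/K$ in
the block, and some nonempty $F\subseteq X_s$,
\begin{equation}\label{eq:persist}
F\subseteq X_t\ \text{ and }\ \deg X_t\ge K\qquad
\text{for all }t\in\bigl[s,\,s+(u_{|F|}-1)/K\bigr].
\end{equation}
Fix $K$ and $s$, condition on $X_s$, and fix $F\subseteq X_s$ of size $j$. If
(\ref{eq:persist}) holds, then the walk in the link of $F$ keeps degree at least
$K$ for $\ell$ consecutive periods of length $2w_{r-j}/K$. By induction and
Markov's inequality, it survives each period with conditional probability at most
$1/2$. There are at most $8uL<2^8u^2$ pairs $(K,s)$, and so
\[ \Pr[\mc E_1]\le2^8u^2\cdot2^r\cdot2^{-\ell}\le1/8. \]

Let $\mc E_2$ be the event that an element of $V(Z)$ rings in the interval
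$I=[2u/k,\,2u/k+1/(16k)]$. Since $|V(Z)|<2k$, we have $\Pr[\mc E_2]\le1/8$.

\paragraph{Fresh bases.}
Call a basis $C$ \emph{shallow} if $k\le\deg C<Lk$, and let $K(C)$ be the scale
with $K(C)\le\deg C<2K(C)$. Write $K=K(C)$. We call $C$ \emph{fresh} if there are
a multiple $s$ of $1/K$ in $(0,3u/k]$ and an ordering $p_1,\dots,p_m$ of $C$ such
that each $p_j$ rings during the block at a time in
\begin{equation}\label{eq:window}
\bigl(s-(u_j-1)/K,\ s+1/K\bigr].
\end{equation}
This interval has length $u_j/K$, and the bells are independent. Hence
\[
\Pr[C\text{ is fresh}]\le\mu(C):=U\cdot K(C)^{-|C|},\qquad
\text{where } U=3uL\cdot r!\cdot u_1\cdots u_r .
\]
By Lemma~\ref{lem:count}, at most $(2K)^m$ shallow bases have size $m$ and scale
$K$. There are at most $L$ scales, so
\begin{equation}\label{eq:mass}
\sum_{C\text{ shallow}}\mu(C)\le\Phi^*:=2^{r+1}LU .
\end{equation}
Note that $\Phi^*$ depends only on $r$.

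\begin{lemma}\label{lem:fresh}
Suppose that neither $\mc E_1$ nor $\mc E_2$ occurs, and that the degree is at
least $k$ throughout the block. Then the walk visits a fresh shallow basis
$C\succ B$ during the block.
\end{lemma}
\begin{proof}
By (S2), the basis at the end of $I$ contains some $p\in V(Z)$. As $p$ does not
ring in $I$, it is in the basis throughout $I$. The interval $I$ starts at a
multiple of $1/(Lk)$ and has length at least $u/(Lk)$. Since (\ref{eq:persist})
fails for $F=\{p\}$ and the scale $Lk$, there is a time $t\in I$ at which $X_t$
is shallow.

We now move $t$ backwards. Let $K=K(X_t)$. If the degree is less than $K$ at some
time in $[t-u/K,t]$, replace $t$ by that time and repeat. The scale decreases in
each repetition, and the sum of $u/K$ over all scales is less than $2u/k$. So all
the times examined are positive. We end with a time $t$ and a shallow basis
$C=X_t$ such that, for $K=K(C)$, the degree is at least $K$ throughout
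$[t-u/K,t]\subset(0,3u/k]$.

Let $s=\lfloor Kt\rfloor/K$. Order the elements of $C$ as $p_1,\dots,p_m$ by the
time at which their current stay in the basis began, earliest first. Here
$m\ge1$, because $C\succ Z$. Put $s_j=s-(u_j-1)/K$, which is a multiple of $1/K$
in $[t-u/K,t]$. Suppose the stay of $p_j$ began no later than $s_j$. Then
$F=\{p_1,\dots,p_j\}$ is in the basis throughout $[s_j,s]$, and $\mc E_1$ occurs.
Therefore each $p_j$ entered, and thus rang, in $(s_j,t]$, which is contained in
(\ref{eq:window}). So $C$ is fresh. The walk has moved during the block, so
$C\succ B$.
\end{proof}

\paragraph{Skipping shallow bases.}
For a basis $A$, let $\Phi(A)$ be the sum of $\mu(C)$ over all shallow bases
$C\succ A$. This potential never increases along the walk. List the shallow bases
after $B$ in order, and let $\mc N$ be the longest initial segment of total
weight $\mu$ at most $1/8$. Let $\mc E_3$ be the event that some basis in $\mc N$
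is fresh. Then $\Pr[\mc E_3]\le1/8$.

Call the block \emph{successful} if none of $\mc E_1,\mc E_2,\mc E_3$ occurs. In
a successful block, either the degree falls below $k$, or by
Lemma~\ref{lem:fresh} the walk visits a shallow basis beyond $\mc N$. In the
second case, $\Phi$ drops by more than $1/8$, by the maximality of $\mc N$. Hence
each block, with conditional probability at least $1/2$, reaches $\tau_k$ or
lowers $\Phi$ by more than $1/8$. By (\ref{eq:mass}), the latter can happen at
most $8\Phi^*$ times. So the expected number of blocks is at most $16\Phi^*+2$.
This proves (\ref{eq:phase}) with
\[ w_r=2+6u(16\Phi^*+2). \]

It remains to estimate $w_r$. We have $\log u_j\le\log(3\ell)+\log w_{r-j}$ and
$r\log\ell\le r^2+\log^2\ell=O(r^2+\log w_{r-1})$. Therefore
$\log w_r=O\bigl(r^2+\sum_{i<r}\log w_i\bigr)$, which gives
$\log w_r\le2^{O(r)}$. \qed

\section{A Lower Bound for Growing Corank}\label{sec:lower}
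We now show that $c_r$ must be doubly exponential, even for linear objectives.
The construction is a list of nested counters with nine variables each. Left
alone, a counter would jump over most of its positions. A jump needs two unwanted
constraints in the basis at once, and we use the activity of faster counters to
expel the first before the second arrives. In this way, a list that ticks
regularly $R$ times can drive a counter through $R^{\Omega(1)}$ positions, and
each position restarts the list. Nested counters, resets, and priorities imposed
by duplication all appear in earlier lower bounds for \RE~\cite{MS,FHZ}.

\subsection{Counters}
Fix numbers $b_p\in(p-1,p)$, for $p=1,2,\dots$, that are linearly independent
over $\mathbb Q$. Put $b_0=0$ and $\delta_x=b_{x+1}-b_x\in(0,2)$. There is one
global variable $y$.

A \emph{counter} has an integer \emph{size} $M\ge1$ and a \emph{rate}
$\lambda>0$. Its variables are a \emph{head} $(t,v)$ and a \emph{tail}
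$(e,e',f)$. Here $f$ is a polynomial of degree at most two, given by its three
coefficients, and $\theta$ denotes its quadratic coefficient. The counter has
$2M$ \emph{slow constraints}
\[ t+s f(p)\ge b_p, \]
one for each \emph{index} $p\in\{1,\dots,M\}$ and \emph{sign} $s\in\{-1,1\}$. It
also has the \emph{helpers}
\begin{equation}\label{eq:plain}
t\ge0,\qquad v\ge0,\qquad e\ge|\theta-2My|,\qquad
e'\ge|\gamma|\ \text{ for each coefficient $\gamma$ of $f$},
\end{equation}
and, for $x=0,\dots,M-1$, the \emph{conditional helpers}
\begin{equation}\label{eq:cond}
\text{if }t=b_x:\qquad v\ge|f(x)|+\max\{2f(x+1),\,-f(x+1)\}.
\end{equation}
Each of these stands for a constant number of linear inequalities.

For a set $S$ of slow constraints, define $\head(S)=(t,v)$ as follows. First
minimize $t\ge0$ subject to $S$. Then fix $t$, and minimize $v\ge0$ subject to
$S$ and (\ref{eq:cond}). In both steps $f$ is free. Enlarging $S$ cannot decrease
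the head lexicographically. Each minimum is determined by at most four slow
constraints, so there are at most $(2M+1)^8$ possible heads.

\subsection{The Linear Program}
Take a list of counters $1,\dots,D$ with sizes $M_j$ and rates $\lambda_j$, and
write $z=(t_1,v_1,\dots,t_D,v_D)$. Let $\mc A_i\subset\R^i$ be the set of
prefixes of length $i$ of the vectors formed by choosing a possible head for each
counter. Introduce variables $\sigma_1,\dots,\sigma_{2D}$. For $a\in\mc A_i$, put
\[ g_a=\sigma_i-2\langle a,z_{\le i}\rangle+\|a\|^2, \]
and put $g_a=0$ for the empty prefix. The copy of an inequality $\phi\ge0$
\emph{gated at $a$} is $\phi+\Gamma g_a\ge0$, where $\Gamma$ is a large number.
The program has three kinds of constraints.
\begin{itemize}
\item \emph{Helpers.} These are $y\ge-1$, all inequalities (\ref{eq:plain}), and
$g_a\ge0$ for all nonempty prefixes $a$. They also include, for each counter $j$
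and each $x$, a copy of the inequality in (\ref{eq:cond}) gated at each
$a\in\mc A_{2j-1}$ that ends in $b_x$.
\item \emph{Signals.} These are copies of $y\ge1$ gated at each $a\in\mc A_{2D}$.
\item \emph{Slow constraints.} These are copies of the slow constraints of each
counter $j$, gated at each $a\in\mc A_{2j-2}$.
\end{itemize}
We minimize lexicographically, in the order
$z_1,\sigma_1,\dots,z_{2D},\sigma_{2D},y$, followed by the tails. There are
$r=9D+1$ variables.

For a set $S$ of signals and slow constraints, define a point $\xi(S)$ as
follows. For $j=1,\dots,D$ in turn, let $S_j$ consist of the slow constraints of
counter $j$ whose copy gated at $z_{\le2j-2}$ lies in $S$, and set
$(t_j,v_j)=\head(S_j)$. Set $\sigma_i=\|z_{\le i}\|^2$. Set $y=1$ if the signal
gated at $z$ lies in $S$, and $y=-1$ otherwise. Finally, choose each tail
lexicographically minimal subject to $S_j$, (\ref{eq:plain}) and (\ref{eq:cond}).
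A gated copy is \emph{active} if it is gated at a prefix of $z$.

\begin{lemma}\label{lem:gate}
If $\Gamma$ is large enough, then for every $S$ the point $\xi(S)$ is the
lexicographic minimum subject to $S$ and all helpers. It satisfies all inactive
copies strictly.
\end{lemma}
\begin{proof}
At $\xi(S)$ we have $g_a=\|z_{\le i}-a\|^2$. This is zero for active copies and
positive for inactive ones. There are finitely many points $\xi(S)$, and they do
not depend on $\Gamma$. So a large $\Gamma$ gives the second claim, and hence
feasibility.

Take another feasible point, and consider the first coordinate in which it
differs from $\xi(S)$. If this is $\sigma_i$, then the helper $g_a\ge0$ with
$a=z_{\le i}$ shows that it is larger than in $\xi(S)$. Otherwise, $g_a=0$ for
all prefixes $a$ of $z$ that end before this coordinate. The point then satisfies
the constraints over which this coordinate of $\xi(S)$ was minimized, so again
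its coordinate is larger.
\end{proof}

\paragraph{The polytope.}
Let $n_0$ be the number of constraints. Replace each constraint by at least two
identical \emph{twins}; their number is its \emph{multiplicity}. Write the
resulting $n$ constraints as $\langle\alpha_i,\xi\rangle\ge\beta_i$. For a
sufficiently small $\eps>0$, put $c=(1,\eps,\dots,\eps^{r-1})$ and consider the
dual program
\[
\text{maximize }\sum_i\beta_i\pi_i\quad\text{over}\quad
\mc P=\Bigl\{\pi\in\R^n_{\ge0}:\sum_i\pi_i\alpha_i=c\Bigr\}.
\]
The set $\mc P$ is nonempty because the helpers have a lexicographic minimum. It
is bounded because some direction has a positive product with every $\alpha_i$:
keep each $f$ fixed, raise $z$ and $y$ at unit speed, and raise the other
variables fast enough. It is simple because $c$ is not spanned by fewer than $r$
of the $\alpha_i$. Since twins can replace each other, every $\pi_i$ vanishes at
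some vertex. So $\mc P$ has $n$ facets and corank $r$.

We use the standard description of pivots by duality. The vertices of $\mc P$ are
the sets $B$ of $r$ independent constraints whose common point $\xi_B$ is the
lexicographic minimum subject to $B$. Bringing in a constraint violated by
$\xi_B$ is improving, and it strictly increases $\xi_B$ lexicographically.
Bringing in a strictly satisfied constraint is not improving. Bringing in a tight
constraint leaves $\xi_B$ unchanged.

To orient the edges of the last kind, we perturb the objective slightly and
generically, equally on twins. We then perturb it by a much smaller amount to
separate the twins. The notation $\xi_B$ always refers to the unperturbed data.
We ignore steps that exchange two twins, which only shortens the walk. In the
remaining steps, \RE{} chooses among the improving constraints with probability
proportional to their multiplicities.

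\paragraph{The ideal walk.}
We first analyze a simpler walk. If some helper is improving, the \emph{ideal
walk} pivots on a uniformly random improving helper. Otherwise, it pivots on an
improving signal if there is one. Otherwise, it chooses an improving slow
constraint with probability proportional to the rate of its counter. It starts at
the best basis that consists only of helpers.

A basis $B$ is \emph{settled} if no helper is improving. We say that it
\emph{holds} the set $S$ of its signals and slow constraints. Then $\xi_B$
satisfies all helpers, so $\xi_B=\xi(S)$ by Lemma~\ref{lem:gate}. Held
constraints are tight, and hence active. Inactive copies are not improving.

We again use continuous time. Each of the $2M_j$ slow constraints of counter $j$
has a bell of rate $\lambda_j$. When it rings and its active copy is improving,
we pivot on that copy. Pivots on helpers and signals take no time.

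\subsection{Properties of Moves}
A \emph{move} is a pivot on a signal or slow constraint $q$ from a settled basis,
followed by helper pivots until the basis is settled again. Let $S$ and $S'$ be
the held sets before and after the move. Whichever helper pivots are made,
\begin{equation}\label{eq:move}
S'\subseteq S\cup\{q\}\qquad\text{and}\qquad
\xi(S)\le_{\rm lex}\xi(S')\le_{\rm lex}\xi(S\cup\{q\}).
\end{equation}
If $q$ is violated by $\xi(S)$, then the first inequality is strict, and so
$q\in S'$. In particular, a signal move changes no head and sets $y=1$.

Now let $q$ belong to counter $j$. By (\ref{eq:move}), the earlier heads do not
change, and the new head of $j$ lies between $\head(S_j)$ and
$\head(S_j\cup\{q\})$. There are two cases.
\begin{itemize}
\item The head of $j$ does not change. Then neither does any later head or $y$.
Indeed, the first one to change would have to increase, although it is computed
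from a subset of its former constraints.
\item The head of $j$ changes. We call this a \emph{tick} of $j$. All previously
held signals and constraints of later counters become inactive. So the later
counters are \emph{reset}: they hold nothing and have head $(0,0)$. Moreover
$y=-1$, and a signal move follows at once.
\end{itemize}

A head is \emph{good at position $x$}, where $0\le x<M$, if it equals
$(b_x,i\delta_x)$ for some $i\in\{0,1,2\}$. In this case, the two slow
constraints of index $x+1$ are \emph{near}, and those with index outside
$\{x,x+1\}$ are \emph{junk}.

\begin{lemma}\label{lem:counter}
A counter whose head is good at position $x$ has the following properties.
\begin{enumerate}
\item[(a)] One of the near constraints, which we call \emph{wanted}, causes a
tick when it rings.
\item[(b)] Directly after a tick of any counter and the ensuing signal move, the
counter holds no junk.
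\item[(c)] If it holds no junk, then it can tick only when a near constraint
rings. The new head is then good at $x$ or equal to $(b_{x+1},0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider a set of slow constraints with indices in $\{x,x+1\}$. If it
contains both near constraints, its head is $(b_{x+1},0)$, attained by $f=0$.
Otherwise $t\le b_x$. If $t=b_x$, then (\ref{eq:cond}) forces $f(x)=0$ and the
following values.
\[
\begin{array}{c|ccc}
\text{near constraint in the set}&\text{none}&\text{sign }-1&\text{sign }+1\\\hline
v&0&\delta_x&2\delta_x\\
f(x+1)&0&-\delta_x&\delta_x
\end{array}
\]

Next consider any settled basis at which the head is $(b_x,i\delta_x)$. The two
programs defining the head have rational matrices, and hence rational optimal
dual solutions. These express $t$ as a nonnegative rational combination of the
numbers $b_p$, and $v$ as such a combination of the numbers $b_p-b_x$, with one
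term for each held constraint. By linear independence, the multipliers of all
junk constraints are zero. So deleting the junk does not change the head. It
follows that $f(x)=0$ and that $f(x+1)$ is determined by $v$ as in the table.
Therefore
\begin{equation}\label{eq:f}
f(p)=(p-x)f(x+1)+\theta\,(p-x)(p-x-1).
\end{equation}

For (a), take the near constraint of sign $+1$ if $i<2$, and of sign $-1$ if
$i=2$. By the table, it is violated at every settled basis with this head. It is
held after it rings, so the head must change.

For (b) and (c), let $f_s$ be the polynomial (\ref{eq:f}) with $\theta=2Ms$. It
agrees with $f$ at $x$ and $x+1$. It strictly satisfies every junk constraint of
sign $s$, because $(p-x)(p-x-1)\ge2$ gives $sf_s(p)\ge4M-2M>b_p$.

A held junk constraint with index $p$ and sign $s$ is tight, so
\[ \theta=\frac{s(b_p-b_x)-(p-x)f(x+1)}{(p-x)(p-x-1)} . \]
By linear independence, this number determines $p$ and $s$. Thus at most one junk
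constraint is held. Suppose its sign equals $y$. Then $f_y$ satisfies all held
constraints and (\ref{eq:cond}), so the minimum of $e$ is zero. This forces
$f=f_y$, contradicting tightness. After a tick we have $y=-1$, so no junk of sign
$-1$ is held. The signal move adds no slow constraint and sets $y=1$, so it
leaves no junk at all. This proves (b).

For (c), suppose no junk is held, and let $q$ be a slow constraint of the counter
that is not near. One of $f$, $f_1$ and $f_{-1}$ satisfies $q$, the held
constraints and (\ref{eq:cond}) with the present head. So $q$ causes no tick. If
$q$ is near, then the new held set has indices in $\{x,x+1\}$ and $t\ge b_x$, and
the first paragraph of the proof applies.
\end{proof}

When a head is not good, we designate a wanted constraint and two near
constraints arbitrarily. All these designations are determined by the past, and
the bells of a counter have equal rates. Hence the wanted rings, the near rings
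and all rings of a counter form Poisson processes of rates $\lambda$, $2\lambda$
and $2M\lambda$, respectively.

\subsection{Building Clocks}
Let $\mc C$ be a list of counters, placed at the end of an arbitrary longer list
or used alone. Suppose that at some stopping time its counters hold nothing.
Observe the walk from then on, for time $Q$ or until a counter before $\mc C$
ticks, whichever comes first. Let $G$ be the length of the longest open interval
without a tick during the observation. We call $\mc C$ a \emph{clock with horizon
$Q$ and quality $R$} if in every such situation, conditionally on the past,
\begin{equation}\label{eq:clock}
\Pr[G\ge\eta Q]\le(R\eta^2)^{-7}\qquad\text{for all }\eta>0.
\end{equation}
Only the range $R^{-1/2}<\eta\le1$ needs to be checked.

\begin{lemma}\label{lem:base}
For every $R\ge1$ and every sufficiently large $m$, a list of $m$ counters of
size $1$ and rate $1$ is a clock with horizon $m/4$ and quality $R$.
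\end{lemma}
\begin{proof}
A counter of size $1$ has no junk. Its head is either good or equal to $(b_1,0)$,
and in the latter case it cannot tick. Let $J$ be the first counter of the list
with a good head. During the observation, $J$ changes only when counter $J$
ticks, and then it increases by one, since the later counters are reset. The
rings of the current counter $J$ have rate $2$. So with probability tending to
$1$ as $m\to\infty$, the list is not exhausted by time $Q=m/4$. As long as it is
not exhausted, the ticks include the wanted rings of $J$, which form a Poisson
process of rate $1$. Therefore $\Pr[G\ge Q/\sqrt R]\to0$. Once this probability
is at most $R^{-7}$, (\ref{eq:clock}) holds.
\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $R_0$ with the following property. Let $\mc C$ be a clock
with horizon $Q$ and quality $R\ge R_0$, and let $K=\lfloor R^{1/100}\rfloor$.
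Placing $128$ counters of size $K^3$ and rate $K/Q$ in front of $\mc C$ gives a
clock with horizon $KQ$ and quality $KR$.
\end{lemma}
\begin{proof}
Start an observation of the extended list at time $0$, and call the added
counters \emph{new}. Let $\mc F$ be the event that one of the following happens
in $[0,KQ]$.
\begin{itemize}
\item Some new counter has no wanted ring in one of the $2K$ intervals
$(iQ/2,(i+1)Q/2)$. The mean number in each interval is $K/2$.
\item Some new counter has at least $K^3$ near rings. The mean is $2K^2$.
\item The new counters have at least $K^6$ rings in total. The mean is $256K^5$.
\end{itemize}
By Poisson tail bounds, $\Pr[\mc F]\le e^{-\Omega(K)}$.

Cut the observation into \emph{runs} at the ticks of the new counters. Each run
starts with $\mc C$ holding nothing, so (\ref{eq:clock}) applies to its first $Q$
units of time. A new counter \emph{breaks} if it ticks while it has a good head
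and holds junk. A run is \emph{bad} if it has length at most $Q$ and ends with a
break.

By Lemma~\ref{lem:counter}(b), the junk held at a break was acquired at a ring
after the most recent tick. So a bad run contains two rings of new counters after
its start, the second one at its end, with no tick between them. Put
$\eta_0=R^{-1/4}$. If the two rings are at least $\eta_0Q$ apart, then the run
has a tick-free interval of that length. By (\ref{eq:clock}), this has
probability at most $R^{-7/2}$. Otherwise, they are less than $\eta_0Q$ apart and
lie within time $Q$ of the start. The rings of the new counters have total rate
$256K^4/Q$, so the expected number of such pairs is at most $(256K^4)^2\eta_0$.
Hence, given the past, a run is bad with probability at most
\[ R^{-7/2}+2^{16}K^8R^{-1/4}\le R^{-1/8} \]
if $R_0$ is large. Let $\mc F'$ be the event that at least $128$ of the first
$K^6$ runs are bad. Then $\Pr[\mc F']\le(K^6R^{-1/8})^{128}\le R^{-8}$.

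Assume that neither $\mc F$ nor $\mc F'$ occurs. Then there are at most $K^6$
runs. We claim that each has length at most $Q$. Suppose this is true for all
runs before a given one. Every earlier break ended a different bad run, so some
new counter has not yet broken. By Lemma~\ref{lem:counter}(c), its position
increases only at near rings, and by one at a time. It has fewer than $K^3$ near
rings, so its head is still good. By Lemma~\ref{lem:counter}(a), the run ends no
later than the next wanted ring of this counter. As $\mc F$ does not occur, the
run has length at most $Q$.

Every tick-free open interval lies within one run. Let $G'$ be the largest length
of such an interval. For $\eta\le1$, a union bound over the runs gives
\[
\Pr[G'\ge\eta KQ]\le e^{-\Omega(K)}+R^{-8}+K^6(R\eta^2K^2)^{-7}.
\]
The last term equals $K^{-1}(KR\eta^2)^{-7}$. Since $KR\le R^{1.01}$, the first
two terms add up to at most $(KR)^{-7}/2$ if $R_0$ is large. So the sum is at
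most $(KR\eta^2)^{-7}$.
\end{proof}

\subsection{Combining the Pieces}

\begin{theorem}\label{thm:lower}
For every sufficiently large $r$, there are a simple polytope of corank $r$ with
$n\le2^{2^{O(r)}}$ facets, a generic linear objective, and a starting vertex from
which \RE{} takes $2^{2^{\Omega(r)}}$ expected steps. Consequently, the best
constant $c_r$ in Theorem~\ref{thm:main} is $2^{2^{\Theta(r)}}$, even for linear
objectives.
\end{theorem}
\begin{proof}
Start with a clock of quality $R_0$ from Lemma~\ref{lem:base}, where $m$ is a
constant divisible by $4$. Apply Lemma~\ref{lem:step} $i$ times. Each application
raises the quality to a power between $1.005$ and $1.01$. We obtain a clock with
$r=9(m+128i)+1$ variables, quality $R=2^{2^{\Theta(r)}}$, and an integer horizon
$Q=O(R)$. By (\ref{eq:clock}) with $\eta=2/\sqrt R$, its ideal walk has at least
$\sqrt R/2-1$ ticks with probability at least $1-4^{-7}$.

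It remains to choose the multiplicities. The product of the numbers $K$ is at
most $R$. Hence $|\mc A_{2D}|\le\prod_j(2M_j+1)^8=R^{O(1)}$, and so
$n_0=R^{O(1)}$. Give each slow constraint of counter $j$ the multiplicity
$2Q\lambda_j$. This is a positive even integer, because all earlier horizons
divide $Q$. Let $W=R^{O(1)}$ be the sum of these multiplicities, and put
$N=2(W+n_0)n_0^r$. Give each signal multiplicity $N$ and each helper multiplicity
$N^2$. Then $n=R^{O(r)}\le2^{2^{O(r)}}$.

At any basis, the choices of \RE{} and of the ideal walk can be coupled so that
they differ with probability at most $(W+n_0)/N$. The ideal walk has at most
$n_0^r$ steps, so the two walks agree throughout with probability at least $1/2$.
Thus \RE{} takes $\Omega(\sqrt R)$ expected steps.

The remaining values of $r$ are obtained by taking a product with a bounded
number of segments and starting at the optimal end of each. The last claim
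follows because $(1+\log n)^r\le2^{O(r^2)}$ for these polytopes.
\end{proof}

\end{document}
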